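# Toss the coins first: a short proof of the shelf-shuffling formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Fulman and Holmes found the probability that a casino shelf shuffler produces a given permutation. We prove their formula by conditioning on the machine's top-or-bottom coin tosses. The conditional probability is a single binomial coefficient divided by $m^n$, and its parameter has a shifted binomial distribution. Their formula is then the law of total probability, term by term. The proof quotes no other results and applies equally to biased coins. We also include a short derivation of their limit theorem for the separation and $\ell_\infty$ distances.

## 1. The theorem

A deck holds cards $1,\dots,n$ from top to bottom. A machine with $m$ shelves deals from the bottom, so the cards are dealt in the order $n,n-1,\dots,1$. Each card goes to a uniformly random shelf, and a fair coin decides whether it is put on the top or the bottom of the pile there. All choices are independent.

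The piles are then stacked in order, with shelf 1 on top. Stacking them in an independent random order gives the same law, since renumbering the shelves does not change the law of the choices.

Let $P_m(w)$ be the probability that the final deck, read from the top, is $w=w_1\cdots w_n$. A *valley* of $w$ is a card $w_i$, with $1<i<n$, that is smaller than both its neighbours. We take $\binom Nk=0$ unless $0\le k\le N$.

**Theorem 1** (Diaconis, Fulman and Holmes [3, Theorem 3.1]). *Let $n,m\ge1$, and let $w\in S_n$ have $v$ valleys. Then*

$$
P_m(w)=\frac{4^{v+1}}{2(2m)^n}\sum_{a=0}^{m-1}\binom{n+m-a-1}{n}\binom{n-1-2v}{a-v}. \tag{1}
$$

*This is also the coefficient of $t^m$ in*

$$
\frac1{2(2m)^n}\,\frac{(1+t)^{n+1}}{(1-t)^{n+1}}\left(\frac{4t}{(1+t)^2}\right)^{v+1}. \tag{2}
$$

This is the main result of [3]. It underlies the distance computations there, the cutoff theorem of Chen and Ottolini [2], and Luo's proof of the card-guessing conjecture [5].

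## 2. Earlier proofs, and what is new

I know of three earlier proofs.

**Diaconis, Fulman and Holmes** [3] pass to a shuffle of signed permutations and identify its outcomes with enriched $P$-partitions. They quote Stembridge's quasisymmetric expansion [7, Proposition 3.5], count the subsets that occur in it, and convert peaks to valleys.

**Fulman and Petersen** [4] identify the machine's outcomes directly with enriched $P$-partitions. They then use the enumeration results of that theory.

**Tripathi** [8] gave an elementary, self-contained proof in June 2026, which also allows a biased coin. It is the simplest earlier proof I know. It has five steps.

1. Identify the possible piles on one shelf as the valley-free words, and find their probabilities (Lemma 2.1).
2. Encode the ways of cutting $w$ into valley-free blocks by a family of subsets (Lemma 2.2).
3. Choose the nonempty shelves and sum over that family (Theorem 1.2).
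4. Factor the generating polynomial of the family (Proposition 1.3).
5. Re-expand the resulting expression $m^{-n}[u^n](1+u)^{m+v}(1+u/2)^{n-1-2v}$ to reach (1) (Section 1.3).

The generating function in $m$ is obtained in the companion paper [9] by a further residue calculation.

**What is new** is the proof in Section 3. It fixes the coins before the shelves and compares only neighbouring cards of $w$. It needs no description of the possible piles, no sum over subsets or block decompositions, and no separate treatment of empty shelves. No algebraic transformation is needed at the end either. The $a$-th term of (1), with its prefactor, is the probability that the output is $w$ and that the coins force a change of shelf at exactly $a$ places in $w$. To my knowledge this proof of Theorem 1 has not appeared before.

Its ingredients have precedents.

- Step 1 below is a version of a known observation: when signs are attached to a permutation, the sign of the larger of two neighbours decides whether they form a descent. See Petersen [6, Section 13.2] and Zhuang [10, Section 5.3]. Sorting by sign patterns is also a device of Stembridge's theory [7].
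- Step 2 is the stars-and-bars count behind the riffle-shuffle formula of Bayer and Diaconis [1]. It is used in [3] too.
- Once (1) is known, its sum can be rewritten as a binomial expectation, as in [3, proof of Corollary 3.3]. Here that binomial variable is found in the machine itself and used to prove (1).

## 3. Proof of Theorem 1

Write piles and decks from left to right, with the top at the left. Draw each card's coin as an arrow: $\leftarrow$ for top and $\rightarrow$ for bottom.

Fix $w$ and toss all the coins, leaving the shelves unchosen. There are $n-1$ gaps between neighbouring cards of $w$. Say that a gap is *owned* by the smaller of its two cards, and is *blocked* if its owner's arrow points towards it. Let $A$ be the number of blocked gaps.

**Step 1: the coins.** A valley owns the gaps on both its sides, so it blocks exactly one gap whichever way its arrow points. No other card owns two gaps. The remaining $n-1-2v$ gaps therefore have distinct owners, and are blocked independently with probability $\frac12$. Hence

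$$
A\sim v+\operatorname{Binomial}\bigl(n-1-2v,\tfrac12\bigr). \tag{3}
$$

**Step 2: the shelves.** Let $s_i$ be the shelf of card $w_i$. The output is $w$ exactly when each $w_i$ ends up somewhere to the left of $w_{i+1}$. If these two cards share a shelf, the smaller is dealt later, so its arrow decides their order. That order is wrong exactly when their gap is blocked. So the output is $w$ if and only if

$$
1\le s_1\le s_2\le\cdots\le s_n\le m,\qquad\text{with } s_i<s_{i+1}\text{ at each blocked gap.}
$$

Add to each $s_i$ the number of unblocked gaps to the left of $w_i$. This is a bijection from these sequences onto the strictly increasing sequences of length $n$ in $\{1,\dots,m+n-1-A\}$. The $m^n$ choices of shelves are equally likely, so

$$
\Pr(\text{output is }w\mid\text{coins})=\frac1{m^n}\binom{n+m-A-1}{n}. \tag{4}
$$

**Averaging** (4) over the law (3) gives

$$
P_m(w)=\sum_a \frac1{2^{n-1-2v}}\binom{n-1-2v}{a-v}\cdot\frac1{m^n}\binom{n+m-a-1}{n}.
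$$

The terms with $a\ge m$ vanish, so this is (1).

For (2), note that $\binom{n+m-A-1}{n}$ is the coefficient of $t^m$ in $t^{A+1}/(1-t)^{n+1}$. By (3), $\mathbb E\,t^A=t^v\bigl(\frac{1+t}2\bigr)^{n-1-2v}$. So $P_m(w)$ is the coefficient of $t^m$ in

$$
\frac1{m^n}\,\frac{t^{v+1}}{(1-t)^{n+1}}\Bigl(\frac{1+t}2\Bigr)^{n-1-2v},
$$

which is (2). ∎

**Example.** Take $w=5\,1\,3\,6\,7\,2\,4$. The valleys 1 and 2 each block one gap, whatever their coins. Cards 3 and 6 each own one gap, and cards 4, 5 and 7 own none. So $A$ is $2,3,4$ with probabilities $\frac14,\frac12,\frac14$, and

$$
P_m(w)=\frac1{m^7}\left[\frac14\binom{m+4}{7}+\frac12\binom{m+3}{7}+\frac14\binom{m+2}{7}\right].
$$

## 4. Two supplements

Neither supplement is needed for Theorem 1.

### 4.1. Biased coins

Step 2 did not use the law of the coins. The same proof therefore covers Tripathi's biased model, and even lets the bias depend on the card.

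**Proposition 2.** *Suppose the coins are independent, and card $k$ goes on top with probability $p_k=1-q_k$. Let $R$ be the set of cards that own only the gap on their right in $w$, and $L$ the set that own only the gap on their left. Then the probability of the output $w$ is the coefficient of $t^m$ in*

$$
\frac1{m^n}\,\frac{t^{v+1}}{(1-t)^{n+1}}\prod_{k\in R}(p_k+q_kt)\prod_{k\in L}(q_k+p_kt).
$$

*Proof.* Each valley still blocks exactly one gap. A card $k\in R$ blocks its gap with probability $q_k$, and a card $k\in L$ with probability $p_k$. So $\mathbb E\,t^A$ is $t^v$ times the two products. Now average (4) as before. ∎

When all the $p_k$ are equal, this is the law found in [8], in the generating-function form given in [9].

### 4.2. Distance to uniformity

Let $U$ be the uniform law on $S_n$, and put

$$
\|P_m-U\|_\infty=\max_w|1-n!P_m(w)|,\qquad \operatorname{sep}(P_m)=\max_w\bigl(1-n!P_m(w)\bigr).
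$$

The limits of these distances are found in [3, Theorem 3.4] using a local central limit theorem and tail estimates. The argument below needs neither. It combines the coupling from [3, Corollary 3.3] with the ratio computation of Chen and Ottolini [2, Lemma 2.1]. They used that computation at $m=cn^{5/4}$ and noted that their approach is an alternative to that of [3].

Write $v(w)$ for the number of valleys of $w$.

**Theorem 3.** *For all $n$ and $m$, $P_m(w)$ is a nonincreasing function of $v(w)$. If $n\to\infty$ and $m/n^{3/2}\to c\in(0,\infty)$, then, uniformly in $w\in S_n$,*

$$
n!\,P_m(w)=\exp\left(\frac1{4c^2}\Bigl(\frac13-\frac{v(w)}n\Bigr)+o(1)\right). \tag{5}
$$

*Consequently*

$$
\|P_m-U\|_\infty\to e^{1/(12c^2)}-1,\qquad \operatorname{sep}(P_m)\to1-e^{-1/(24c^2)}.
$$

*Proof.* Put $f(a)=\binom{n+m-a-1}{n}$, and let $A_v$ have the law (3). By (4), a permutation with $v$ valleys has probability $\pi(v)=m^{-n}\,\mathbb Ef(A_v)$.

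Let $1\le v\le(n-1)/2$. By (3), $A_{v-1}$ has the law of $A_v$ plus an independent step equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Pascal's rule gives

$$
f(a-1)-2f(a)+f(a+1)=\binom{n+m-a-2}{n-2}.
$$

Therefore

$$
\pi(v-1)-\pi(v)=\frac1{4m^n}\,\mathbb E\binom{n+m-A_v-2}{n-2}\ge0. \tag{6}
$$

This proves the first assertion.

Now let $m/n^{3/2}\to c$. For large $n$ we have $m\ge n$, so $f(a)>0$ for $0\le a\le n-1$. Uniformly in that range,

$$
\frac1{f(a)}\binom{n+m-a-2}{n-2}=\frac{n(n-1)}{(n+m-a-1)(m-a)}=\frac{1+o(1)}{c^2n}.
$$

So (6) gives $\pi(v-1)/\pi(v)=1+(1+o(1))/(4c^2n)$, uniformly in $v$. Multiplying fewer than $n$ such ratios, we get

$$
\pi(v)=\pi(0)\exp\Bigl(-\frac{v}{4c^2n}+o(1)\Bigr), \tag{7}
$$

again uniformly in $v$.

To find $\pi(0)$, let $V$ be the number of valleys of a uniform permutation. It is a sum of $n-2$ indicators, each of mean $\frac13$. Two indicators at distance at least 3 are independent, because they depend on the relative orders in disjoint sets of positions. Hence $\operatorname{Var}V=O(n)$, and $V/n\to\frac13$ in probability. Summing (7) over all permutations and using $0\le V/n\le\frac12$ gives

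$$
1=(1+o(1))\,n!\,\pi(0)\,\mathbb E\,e^{-V/(4c^2n)}=(1+o(1))\,n!\,\pi(0)\,e^{-1/(12c^2)}.
$$

Together with (7), this proves (5).

The number of valleys ranges from $0$, at the identity, to $\lfloor(n-1)/2\rfloor$, at $2\,1\,4\,3\cdots$. Put $x=1/(24c^2)$. By (5), the maximum of $n!P_m(w)$ tends to $e^{2x}$ and the minimum tends to $e^{-x}$. Since $e^{2x}-1>x>1-e^{-x}$, both limits follow. ∎
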